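\documentclass[reqno,12pt]{amsart}
\usepackage[left=1.2in,right=1.2in,top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}

\title[A short proof of a Liouville theorem]{A short proof of the Liouville theorem for $\Delta v+v^p+M|\nabla v|^{2p/(p+1)}=0$ in $\mathbb R^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Ma, Wu and Zhang that $\Delta v+v^p+M|\nabla v|^{2p/(p+1)}=0$ has no positive solution in $\mathbb R^n$ when $n\ge3$, $1<p\le\frac{n+2}{n-2}$ and $M>0$. It applies the maximum principle to one explicit function and treats all $n$, $p$ and $M$ at once.
\end{abstract}

\maketitle

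\section{Introduction}

The subject of this note is the nonexistence of positive classical solutions of
\begin{equation}\label{eq}
\Delta v+v^p+M|\nabla v|^q=0\quad\text{in }\mathbb R^n,\qquad q=\frac{2p}{p+1},
\end{equation}
where $n\ge3$, $p>1$ and $M>0$. This value of $q$ lies in $(1,2)$ and makes the equation scale invariant. A coefficient $N>0$ in front of $v^p$ would add nothing, since it is removed by passing to $N^{1/(p-1)}v$.

When $M=0$, \eqref{eq} is the Lane--Emden equation. It has no positive solution for $p<\frac{n+2}{n-2}$, by Gidas and Spruck \cite{GS}. For $p=\frac{n+2}{n-2}$ positive solutions exist, and they were classified by Caffarelli, Gidas and Spruck \cite{CGS}. When the term $v^p$ is absent, all entire solutions are constant, by Lions \cite{Lions}. The equation $\Delta v+v^p|\nabla v|^q=0$, with a product in place of the sum, is studied in \cite{BGV1,WYZ}.

For \eqref{eq} itself, Bidaut-V\'eron, Garc\'ia-Huidobro and V\'eron obtained the following.

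\begin{theorem}[Theorems C, D and E in \cite{BGV2}]
Equation \eqref{eq} has no positive solution in each of these cases:
\begin{itemize}
\item $M$ is large enough, depending on $n$ and $p$;
\item $p<\frac{n+3}{n-1}$;
\item $p<\frac{n+2}{n-2}$ and $M$ is small enough, depending on $n$ and $p$.
\end{itemize}
\end{theorem}

Ma, Wu and Zhang then reached every $M>0$, up to and including the Sobolev exponent. Theirs is the result that we reprove.

\begin{theorem}[Theorem 1.4 in \cite{MWZ}]\label{main}
Suppose that $n\ge3$, $1<p\le\frac{n+2}{n-2}$ and $M>0$. If $v\in C^2(\mathbb R^n)$ is a nonnegative solution of \eqref{eq}, then $v\equiv0$.
\end{theorem}

The proof in \cite{MWZ} rests on a weighted integral identity with several free parameters; see \cite{WZ} for its extension to the $m$-Laplacian. For $n\ge7$ it needs one argument for small $M$, another for large $M$, and long numerical estimates to show that the two ranges overlap. We know of no other approach that gives the full statement. The recent pointwise estimates of Liang and Zhang \cite{LZ}, for instance, apply to \eqref{eq} when $p<\frac{n+3}{n-1}$ or when $M$ is large.

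We deduce Theorem \ref{main} from one pointwise inequality. Fix the constants
\begin{equation}\label{const}
\beta=\frac{p-1}{2},\quad k=\frac{p+1}{p-1},\quad b=M\Big(\frac{2}{p+1}\Big)^{q/2},\quad \e=\frac14\min\{1,b^2\},
\end{equation}
and, for a positive solution $v$, put
\begin{equation}\label{def}
w=\sqrt{k/\beta}\;v^{-\beta},\qquad h=(1+\e)|\nabla w|^2+1-\e,\qquad F=\frac{\log h}{1+\e}-\log w.
\end{equation}

\begin{lemma}\label{key}
Let $n,p,M$ be as in Theorem \ref{main}, and let $v$ be a positive solution of \eqref{eq}. Then $F\in C^2(\mathbb R^n)$, and there is $K=K(p,M)>0$ such that
\begin{equation}\label{keyineq}
\Delta F+K|\nabla F|^2\ge\frac{\e}{20}\,\frac{h}{w^2}.
\end{equation}
\end{lemma}

The general scheme is Bernstein's method, in a form due to others. Passing to a negative power of $v$ goes back to Obata \cite{Obata} and to \cite{GS}. For $M=\e=0$ and $p=\frac{n+2}{n-2}$, the function $e^F$ is the known $P$-function of the critical equation; see \cite{CFP}. Lu \cite{Lu} applied the maximum principle to functions $v^{\gamma}(|\nabla v|^2/v^2+d\,v^{p-1})$ for the whole subcritical range of the Lane--Emden equation, and $e^{(1+\e)F}$ is a constant multiple of such a function. As reported in the introduction of \cite{Lu}, Wu then simplified the proof of the Gidas--Spruck theorem by combining these functions with the lower bound for superharmonic functions. The same combination is used for the product equation by T.~Wu, Yan and Zhu \cite[Section 2]{WYZ}, and our Section \ref{s4} is essentially their concluding argument.

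What is new here is the application to \eqref{eq} and the choice of $h$. In the variable $w$, the quantity $w\Delta w$ depends on $z=|\nabla w|^2$ alone. Perturbing the two coefficients of $h$ by $\e$ in opposite directions then produces the square $\e(1-z)^2$. The gradient term of the equation contributes at least $4\e z$, which turns this square into the strictly positive $\e(1+z)^2$. No integration is needed, and there are no cases.

We compute $\Delta F$ in Section \ref{s2}, prove Lemma \ref{key} in Section \ref{s3}, and prove Theorem \ref{main} in Section \ref{s4}. The only results used without proof are the maximum principle and interior Schauder regularity for the Laplacian \cite{GT}.

\section{Differential identity}\label{s2}

Let $v\in C^2$ be a positive solution of \eqref{eq}. The map $\xi\mapsto|\xi|^q$ is of class $C^{1,q-1}_{\rm loc}$. Hence $\Delta v\in C^1$, and so $v\in C^{2,q-1}_{\rm loc}$. This in turn gives $\Delta v\in C^{1,q-1}_{\rm loc}$, and so $v\in C^3$. Since $h\ge\frac34$, we have $F\in C^2$.

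Differentiating $w$ and using $k\beta=\beta+1=\frac{p+1}{2}$, we find
\[
z:=|\nabla w|^2=\frac{p+1}{2}\,\frac{|\nabla v|^2}{v^{p+1}},\qquad w\Delta w=kz-k\,\frac{\Delta v}{v^p}.
\]
Because $(p+1)q/2=p$, we have $M|\nabla v|^q/v^p=bz^{q/2}$. Thus \eqref{eq} becomes
\begin{equation}\label{weq}
w\Delta w=kG,\qquad\text{where}\quad G=1+z+g,\quad g=b|\nabla w|^q.
\end{equation}
We shall use the vector fields
\[
X=w\nabla F,\qquad Y=qb|\nabla w|^{q-2}\nabla w,
\]
with $Y=0$ where $\nabla w=0$. Since $q>1$, the chain rule $\nabla g=(D^2w)Y$ holds everywhere, so critical points of $w$ need no separate treatment.

From $\nabla F=\nabla z/h-\nabla w/w$ we get
\begin{equation}\label{gradz}
w\nabla z=h(\nabla w+X)
\end{equation}
and
\[
\Delta F=\frac{\Delta z}{h}-(1+\e)\frac{|\nabla z|^2}{h^2}-\frac{\Delta w}{w}+\frac{z}{w^2}.
\]
By \eqref{weq} and \eqref{gradz}, the last formula reads
\begin{equation}\label{a}
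hw^2\Delta F=w^2\Delta z-(1+\e)h|\nabla w+X|^2-khG+hz.
\end{equation}
Bochner's formula $\Delta z=2|D^2w|^2+2\nabla w\cdot\nabla\Delta w$, with $\Delta w=kG/w$, gives
\begin{equation}\label{b}
w^2\Delta z=2w^2|D^2w|^2-2kzG+2kw\,\nabla w\cdot\nabla G.
\end{equation}
Since $\nabla z=2(D^2w)\nabla w$, we have $2\nabla w\cdot\nabla g=Y\cdot\nabla z$. Also $Y\cdot\nabla w=qg$. So, by \eqref{gradz},
\begin{equation}\label{c}
2w\,\nabla w\cdot\nabla G=(2\nabla w+Y)\cdot w\nabla z=h(2z+qg)+h(2\nabla w+Y)\cdot X.
\end{equation}
Inserting \eqref{b} and \eqref{c} into \eqref{a}, and adding and subtracting $kG^2$, we arrive at the identity
\begin{equation}\label{id}
\begin{aligned}
hw^2\Delta F={}&\big(2w^2|D^2w|^2-kG^2\big)+\big(kH-\e hz\big)\\
&+h\,V\cdot X-(1+\e)h|X|^2,
\end{aligned}
\end{equation}
where
\[
H=(G-h)(G-2z)+qgh,\qquad V=2(k-1-\e)\nabla w+kY.
\]

\section{Positivity and Young inequality}\label{s3}

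\begin{proof}[Proof of Lemma \ref{key}]
The hypothesis $p\le\frac{n+2}{n-2}$ is equivalent to $k\ge\frac n2$. Hence the first bracket in \eqref{id} is nonnegative:
\begin{equation}\label{hess}
2w^2|D^2w|^2\ge\frac2n(w\Delta w)^2=\frac{2k^2}{n}G^2\ge kG^2.
\end{equation}

For the second bracket, observe that
\[
G-h=g+\e(1-z),\qquad G-2z=g+(1-z),\qquad h=2-(1+\e)(1-z).
\]
As $q>1$, we obtain
\[
H\ge(G-h)(G-2z)+gh=g^2+2g+\e(1-z)^2,
\]
the terms containing $g(1-z)$ having cancelled. Now $g=bz^{q/2}$ with $1<q<2$, so $g^2\ge b^2z$ if $z\ge1$ and $g\ge bz$ if $z\le1$. Both $b$ and $b^2$ are at least $4\e$. Therefore
\begin{equation}\label{H}
H\ge4\e z+\e(1-z)^2=\e(1+z)^2.
\end{equation}
Since $k\ge\frac32$ and $1+z\ge\frac45h$, it follows that
\begin{equation}\label{pos}
kH-\e hz\ge\frac65\,\e h(1+z)-\e hz\ge\frac{\e}{5}\,h(1+z).
\end{equation}

Finally, $|V|\le2k|\nabla w|+2kb|\nabla w|^{q-1}\le2k(1+b)\sqrt{1+z}$, so Young's inequality gives
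\begin{equation}\label{young}
|V\cdot X|\le\frac{\e}{10}(1+z)+\frac{10k^2(1+b)^2}{\e}|X|^2.
\end{equation}
Put $K=2+10k^2(1+b)^2/\e$. Using \eqref{hess}, \eqref{pos} and \eqref{young} in \eqref{id} and dividing by $h$, we get
\[
w^2\Delta F+K|X|^2\ge\frac{\e}{10}(1+z)\ge\frac{\e}{20}\,h.
\]
Since $X=w\nabla F$, this is \eqref{keyineq}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s4}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $v\not\equiv0$. Being nonnegative and superharmonic, $v$ is then positive. Let $R\ge1$, let $B_R$ be the ball of radius $R$ about the origin, and let $C$ denote constants independent of $R$.

Set $m=\min_{\overline B_1}v>0$. The maximum principle on the annulus $1\le|x|\le\rho$ gives $v\ge m(|x|^{2-n}-\rho^{2-n})$ there. Letting $\rho\to\infty$, we see that $v\ge mR^{2-n}$ in $B_R$. Since $\beta(n-2)\le2$,
\begin{equation}\label{growth}
w\le CR^{\beta(n-2)}\le CR^2\quad\text{in }B_R.
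\end{equation}

Let $\eta=1-|x|^2/R^2$ and $P=e^{(1+\e)F}=h/w^{1+\e}$. The function $\eta^2P$ is positive in $B_R$ and vanishes on $\partial B_R$, so its maximum over $\overline B_R$ is attained at some $x_R\in B_R$. This is also a maximum point of $F+\frac{2}{1+\e}\log\eta$. Hence, at $x_R$,
\[
|\nabla F|\le\frac{2|\nabla\eta|}{\eta}\le\frac{4}{R\eta},\qquad
\Delta F\le2\Big(\frac{|\nabla\eta|^2}{\eta^2}-\frac{\Delta\eta}{\eta}\Big)\le\frac{4n+8}{R^2\eta^2}.
\]
Lemma \ref{key} now gives $\eta^2h/w^2\le CR^{-2}$ at $x_R$. Together with \eqref{growth}, this yields
\[
0<P(0)\le(\eta^2P)(x_R)\le CR^{-2}\,w(x_R)^{1-\e}\le CR^{-2\e}.
\]
Letting $R\to\infty$ gives a contradiction.
\end{proof}

\begin{remark}
The same proof goes slightly beyond the Sobolev exponent. Let $p\ge\frac{n+2}{n-2}$, so that $k\le\frac n2$. Use the first inequality in \eqref{hess}, the bound \eqref{H}, and the estimates $G\le(1+b)(1+z)$ and $hz\le(1+\e)(1+z)^2$. They show that the two brackets in \eqref{id} add up to at least $\kappa(1+z)^2$, where
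\[
\kappa=\e(k-1-\e)-k\Big(1-\frac{2k}{n}\Big)(1+b)^2.
\]
If $\kappa>0$, then \eqref{keyineq} holds with other positive constants, and the argument above gives $P(0)\le CR^{(1-\e)\beta(n-2)-2}$. The conditions $\kappa>0$ and $(1-\e)\beta(n-2)<2$ both hold at $p=\frac{n+2}{n-2}$, and the constants \eqref{const} are continuous in $p$. So there is $\delta=\delta(n,M)>0$ such that Theorem \ref{main} holds for $1<p<\frac{n+2}{n-2}+\delta$.
\end{remark}

\end{document}
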